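\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\d{\,\mathrm d}
\def\i{\mathrm i}
\def\e{\mathrm e}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Landau damping in a magnetic field]{Linear Landau damping for magnetised plasmas\\ in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the Vlasov--Poisson system on $\R^3\times\R^3$ in a uniform magnetic field, linearised at a Maxwellian. For all but countably many field strengths, and for all sufficiently strong fields, the electric field decays in $L^\infty$ at the sharp rate $t^{-1}$.

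Exceptions do occur. For infinitely many field strengths a degenerate Bernstein wave prevents any decay faster than $t^{-3/4}$.
\end{abstract}
\maketitle

\section{Introduction}
Linear Landau damping in $\R^3$ is well understood when there is no magnetic field, see Glassey--Schaeffer \cite{GS}, Bedrossian--Masmoudi--Mouhot \cite{BMM} and Han-Kwan--Nguyen--Rousset \cite{HNR}. A uniform magnetic field changes the picture, because waves travelling across it are not damped at all, as Bernstein \cite{Ber} discovered. Rigorous results concern periodic plasmas. Bedrossian--Wang \cite{BW} proved that the transverse modes on the torus are sums of standing waves while all other modes are damped, and Charles--Despr\'es--Rege--Weder \cite{CDRW} analysed the spectrum of the transverse problem. The linearised problem in the whole space is listed as open by Bedrossian \cite[Sect.~6]{Bed}. Formal asymptotics for the contributions of waves with zero group velocity go back to work on ionospheric sounding, e.g.\ \cite{Stu}, \cite{TC}, but we know of no proof of a decay rate.

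This paper treats the system
\begin{subequations}\label{eq:VP}
\begin{align}
&\partial_th+v\cdot\nabla_xh+(v\times e_3)\cdot\nabla_vh+\alpha E\cdot\nabla_v\mu=0,\qquad h(0)=h_0,\\
&E=-\nabla(-\Delta)^{-1}\rho,\qquad \rho=\int h\d v,\qquad \mu(v)=(2\pi)^{-3/2}\e^{-|v|^2/2}
\end{align}
\end{subequations}
for $(x,v)\in\R^3\times\R^3$. Thermal speed and cyclotron frequency are normalised to $1$. The only parameter left is $\alpha>0$, the squared ratio of plasma frequency to cyclotron frequency. The data $h_0$ are Schwartz functions and need not be neutral. We prove the following.
\begin{itemize}
\item If $\alpha$ lies outside a countable set, which is bounded away from $0$, then $E$, $\rho$ and their spatial derivatives are $O(t^{-1})$ uniformly in $x$ (Theorem~\ref{thm:main}).
\item For every $\alpha$ and generic data the field is not $o(t^{-1})$ (Theorem~\ref{thm:lower}(1)).
\item For infinitely many $\alpha$ there are data for which it is not even $o(t^{-3/4})$ (Theorem~\ref{thm:lower}(2)).
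\end{itemize}
We do not determine the exact rate for the excluded values of $\alpha$.

Section~\ref{sec2} describes the dispersion function. It has the form of a secular equation with one coupling function for each cyclotron harmonic. Section~\ref{sec3} shows that the undamped branches are sufficiently curved for all but countably many $\alpha$. The decay estimates are proved in Section~\ref{sec4}. Following the roots of a secular equation where a coupling function is small, and applying stationary phase with complex phases in blown-up co-ordinates, are techniques used for thermo-elastic systems by Wirth \cite{Wir}. Here there are infinitely many branches, and they emerge from continuous spectrum.

For $k=(k_\perp,k_3)\in\R^3$ and $\omega\in\R$ we write
\begin{gather*}
r=|k_\perp|=|k|\sin\theta,\qquad \kappa=|k_3|=|k|\cos\theta,\qquad \lambda=r^2,\qquad\Theta=\lambda\partial_\lambda,\\
d=\min\{1,\operatorname{dist}(\omega,\Z)+\kappa\}.
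\end{gather*}
The relation $a\sim b$ means $a\lesssim b\lesssim a$, and $a\simeq b$ means $a/b\to1$. The integer $N$ is arbitrarily large. Constants may depend on $\alpha$, $N$ and finitely many Schwartz seminorms of $h_0$.

\section{Treatment of the dispersion function}\label{sec2}
\subsection{Reduction to a scalar equation}
Integrating along the helical orbits gives, as in \cite[Sect.~2.1]{BW},
\begin{gather*}
\hat\rho(t,k)+\int_0^tK(t-s,k)\hat\rho(s,k)\d s=S(t,k),\\
S=\hat h_0(k,\Pi(t)k_\perp,tk_3),\qquad K=-\frac{\alpha}{|k|^2}\,\partial_t\,\e^{-\lambda(1-\cos t)-\kappa^2t^2/2}.
\end{gather*}
The $2\times2$ matrix $\Pi(t)$ has entries $\sin t$ and $\pm(1-\cos t)$. Since $|K|\le\alpha t$, we have $|\hat\rho|\lesssim\e^{Ct}\jb k^{-N}$. We expand
\[
S=\sum_{m\in\Z}\e^{-\i mt}g_m(k,tk_3),\qquad \e^{-\lambda(1-\cos t)}=\sum_{m\in\Z}\Gamma_m(\lambda)\e^{-\i mt}.
\]
The $g_m$ are Schwartz functions whose seminorms decrease rapidly in $m$, and $\Gamma_m=\e^{-\lambda}I_m(\lambda)$ with $I_m$ the modified Bessel function. The transform $\tilde\rho=\int_0^\infty\e^{\i\omega t}\hat\rho\d t$ satisfies
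\[
\tilde\rho=\tilde S/D,\qquad D=1+\tilde K .
\]

For a Schwartz function $g$, the integral $\int_0^\infty\e^{\i zt}g(st)\d t$ is homogeneous of degree $-1$ in $(z,s)$ and extends smoothly to $\R^2\setminus\{0\}$. Indeed, take a derivative of order $j$ and integrate by parts $j+2$ times. What remains is a polynomial in $s$ and $1/z$ plus a term $O(|s|)$. Applying this to each $g_m$ we obtain, for real $\omega$,
\begin{equation}\label{eq:S}
|\partial_\omega^j\partial_{k_3}^l\partial_{k_\perp}^\beta\tilde S|\lesssim\jb k^{-N}d^{-j-l}\big(\jb\omega^{-1}+\jb\omega^{-N}d^{-1}\big).
\end{equation}

Next we put
\[
R_1(z,s)=-\i\int_0^\infty\e^{\i zt-s^2t^2/2}\d t,\qquad R_2=-\partial_zR_1,\qquad\text{so that}\quad zR_1-1=s^2R_2 .
\]
The function $R_j$ is even in $s$ and homogeneous of degree $-j$. Rotating the path by $\pm\pi/6$ shows that it is smooth, and holomorphic in $z$, on $\{s\ne0\}\cup\{|\Im z|<|\Re z|/2\}$. The Taylor series of $R_1$ at $s=0$ is $z^{-1}+s^2z^{-3}+3s^4z^{-5}+\cdots$. For real $z$ and $s\ne0$ we have $\Im R_1<0$. It follows that $|R_j|\sim(|z|+|s|)^{-j}$ on $\R^2\setminus\{0\}$ for $j=1,2$. In this notation
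\begin{equation}\label{eq:D}
D=1+\frac{\alpha}{|k|^2}(1-\omega M)=1-\sum_{m\in\Z}b_mB_m,\qquad M=\sum_{m\in\Z}\Gamma_mR_1(\omega-m,k_3),
\end{equation}
where $b_0=\alpha\Gamma_0\cos^2\theta$, $B_0=R_2(\omega,k_3)$ and
\[
b_m=\frac{\alpha m\Gamma_m}{|k|^2},\qquad B_m=\Big(R_1+\frac{\kappa^2}{m}R_2\Big)(\omega-m,k_3),\qquad m\ne0 .
\]
Near every real point with $d>0$ and $k\ne0$, the function $D$ is smooth, holomorphic in $\omega$ and even in $k_3$.

\begin{prop}\label{prop:zero}
If $\Im\omega>0$ and $k\neq0$, then $\Im(D/M)\ge\Im\omega$, and so $D\ne0$. If $k_3\ne0$, then $D$ has no real zeros either.
\end{prop}
\begin{proof}
We have $M=\int(\omega-\xi)^{-1}\d p(\xi)$ for a probability measure $p$. The Cauchy--Schwarz inequality gives $\Im(1/M)\ge\Im\omega$. The first claim now follows from
\[
D/M=(1+\alpha|k|^{-2})/M-\alpha|k|^{-2}\omega .
\]
For $k_3\ne0$ and real $\omega$ we have $\Im M<0$. Hence $\Im D\ne0$ unless $\omega=0$, and $D(0,k)>1$.
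\end{proof}

Since $D(-\bar\omega,k)=\overline{D(\omega,k)}$, we will only discuss neighbourhoods of points with $\omega\ge0$.

\subsection{On the coupling functions}
We call $y_m=\Gamma_m/\lambda$, $m\ne0$, the coupling functions. They satisfy
\begin{equation}\label{eq:y}
|\Theta^jy_m|\lesssim\jb r^{-3}\jb{m/\jb r}^{-N},\qquad|\Theta^j\Gamma_0|\lesssim\jb r^{-1},\qquad 0<y_m\le\frac{\lambda^{|m|-1}}{2^{|m|}|m|!},
\end{equation}
and the last bound is asymptotically exact as $\lambda\to0$. For $r\ge1$ the first two bounds follow by integrating by parts in the Fourier integral for $\Gamma_m$. Everything else follows from the power series. Bessel's equation takes the form
\begin{equation}\label{eq:ode}
\big(\Theta^2+(2+2\lambda)\Theta+1+3\lambda\big)y_m=m^2y_m .
\end{equation}

\begin{lem}\label{lem:q}
Let $n\ge1$ and $q=\Theta y_n/y_n$. Then $-3/2<q<n-1$, and each $\Theta^jq$ is bounded by a polynomial in $n$ and $\lambda$. Moreover $|q|+|\Theta q|\ge c>0$ uniformly in $n\ge2$ and $\lambda>0$. The same holds for $n=1$ and $r\ge r_0>0$.
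\end{lem}
\begin{proof}
We have $q(0)=n-1$ and, by \eqref{eq:ode},
\[
\Theta q=n^2-1-3\lambda-(2+2\lambda)q-q^2 .
\]
At $q=-3/2$ the right hand side is $n^2-1/4>0$, so $q>-3/2$. Differentiating once more gives $\Theta(I_n^2\,\Theta q)=-\lambda(3+2q)I_n^2$, that is,
\begin{equation}\label{eq:q}
-\Theta q(\lambda)=I_n(\lambda)^{-2}\int_0^\lambda(3+2q)I_n^2\d\lambda'>0 .
\end{equation}
Thus $q$ is strictly decreasing. This proves the upper bounds and the claim for $n=1$.

Let $n\ge2$ and $|q(\lambda)|\le1/2$. As $\lambda^{-n}I_n$ is increasing, $q\ge n-1-\lambda$, and therefore $\lambda\ge n/4$. On $[\lambda-\frac14,\lambda]$ we then have $3+2q\ge2$ and $I_n'/I_n\le1+n/\lambda'\le9$. So \eqref{eq:q} yields $|\Theta q(\lambda)|\ge\frac12\e^{-9/2}$.
\end{proof}

\subsection{Asymptotics for large and small frequencies}
For $n\ge0$ and $\omega$ in a fixed thin complex neighbourhood of $[n-\frac34,n+\frac34]$ we write
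\[
D=A_n-b_nB_n,\qquad L=n+\jb k .
\]
For $m\ne n$ the term $b_mB_m$ is bounded by a constant times
\[
\frac{\alpha\Gamma_m}{|k|^2}\Big(\frac{|m|}{|n-m|}+\frac{\kappa^2}{(|n-m|+\kappa)^2}\Big).
\]
We sum using \eqref{eq:y}, separately over $|m|\le n/2$ and $|m|>n/2$. This gives the first of the estimates
\begin{equation}\label{eq:large}
A_n=1+O(\alpha/L),\qquad b_n=O(\alpha/L)\quad(n\ge1),\qquad b_0B_0=O(\alpha|k|^{-2}).
\end{equation}
The other two are immediate, the last one for real $\omega$. The bound for $A_n-1$ persists under any number of derivatives $\partial_\omega$, $\Theta$ and $\min\{1,|k|\}\partial_{k_3}$.

The limit as $k\to0$ is the dispersion function of a cold plasma,
\begin{equation}\label{eq:cold}
D_0(\omega,\theta)=1-\frac{\alpha\cos^2\theta}{\omega^2}-\frac{\alpha\sin^2\theta}{2(\omega-1)}+\frac{\alpha\sin^2\theta}{2(\omega+1)} .
\end{equation}
Precisely, $D=D_0+O(|k|^2)$ near any $\omega\in\R\setminus\Z$. Similarly, $A_n$ agrees up to $O(|k|^2)$ with $D_0$, from which the term singular at $\omega=n$ is removed if $n\le1$. These error bounds persist under $\partial_\omega$ and $|k|\nabla_k$.

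\subsection{Roots close to the cyclotron harmonics}
For $n\ge1$ we introduce the blown-up co-ordinates
\begin{equation}\label{eq:ws}
\delta=\alpha ny_n(\lambda),\qquad\omega=n+\delta w,\qquad k_3=\delta s .
\end{equation}
We consider three limits, each with a constant $A_*\ne0$:
\begin{enumerate}
\item[(H1)] $n+r\to\infty$, with $A_*=1$;
\item[(H2)] $r\to0$ for fixed $n\ge2$ and $\alpha\ne n^2-1$, with $A_*=1-\alpha/(n^2-1)$;
\item[(H3)] $\alpha\to0$, uniformly over all $(n,r)$ with $n\ge2$ or $r\ge r_0$, with $A_*=1$.
\end{enumerate}
In each of them $\delta=o(\min\{1,r\})$ by \eqref{eq:y}.

\begin{prop}\label{prop:harm}
There are $\eta,c>0$ such that the following holds sufficiently far along each limit. For $|w-1/A_*|+|s|\le\eta$ we have $D=e\cdot(w-W)$. The functions $e^{\pm1}(w,s,\delta,\lambda)$ and $W(s,\delta,\lambda)$ are bounded together with all derivatives $\partial_w,\partial_s,\delta\partial_\delta,\Theta$. The function $z(r,k_3)=\Re(\delta W)$ satisfies $|z_{33}|\sim1/\delta$ and
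\begin{equation}\label{eq:minor}
r|z_rz_{33}|+r^2|z_{rr}z_{33}-z_{r3}^2|\ge c .
\end{equation}
\end{prop}
\begin{proof}
We regard $\delta$ as an independent variable in the identity
\[
D=A_n(n+\delta w,k_\perp,\delta s)-\frac{\lambda}{\lambda+\delta^2s^2}\Big(R_1(w,s)+\frac{\delta s^2}{n}R_2(w,s)\Big).
\]
By the previous subsection the right hand side tends to $A_*-R_1(w,s)$, with all the listed derivatives. This limit has the simple root $w=1/A_*+A_*s^2+O(s^4)$. The implicit function theorem gives the factorisation, and $W$ converges to that root with all derivatives.

Now restore $\delta=\delta(\lambda)$, so that $\Theta\delta=q\delta$. Writing $\zeta$ for any quantity $O(\eta)+o(1)$, the chain rule gives
\begin{align*}
\delta z_{33}&=2A_*+\zeta,&\delta^{-1}\Theta z&=(A_*^{-1}+\zeta)q+o(1),\\
\Theta z_3&=(1+|q|)\zeta,&\delta^{-1}\Theta^2z&=(A_*^{-1}+\zeta)\Theta q+O(|q|+q^2)+o(1).
\end{align*}
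Note that $rz_r=2\Theta z$ and $r^2z_{rr}=4\Theta^2z-2\Theta z$. Fix a small $q_0>0$. If $|q|\ge q_0$, the first term of \eqref{eq:minor} is bounded below. If $|q|\le q_0$, the second one is, by Lemma~\ref{lem:q}.
\end{proof}

\section{Degenerate values of the parameter}\label{sec3}
For $\omega\notin\Z$, expansion of \eqref{eq:D} at $k_3=0$ gives
\begin{equation}\label{eq:FT}
|k|^2D=\lambda(1-\alpha F)+\kappa^2(1-\alpha T)+O(\kappa^4),
\end{equation}
where
\[
F(\omega,\lambda)=\sum_{m\ne0}\frac{my_m}{\omega-m}=\sum_{m\ge1}\frac{2m^2y_m}{\omega^2-m^2},\qquad T(\omega,\lambda)=\sum_{m\in\Z}\frac{\omega\Gamma_m}{(\omega-m)^3}.
\]
Both functions are even in $\omega$ and holomorphic on $(\C\setminus\Z)\times\C$. We denote by $F^{[n]}$ and $T^{[n]}$ the sums over $m\neq0$ and $m\in\Z$ without the term $m=n$. By \eqref{eq:large}, $F^{[n]}=O(1/(n+\jb r))$ for $|\omega-n|\le3/4$. From \eqref{eq:ode} and $\sum_{m\ne0}m^2y_m=1$ we get
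\begin{equation}\label{eq:Fode}
\big(\Theta^2+(2+2\lambda)\Theta+1+3\lambda-\omega^2\big)F=-1 .
\end{equation}
Hence $F=F_0+F_1\lambda+F_2\lambda^2+\cdots$ with
\[
F_0=\frac1{\omega^2-1},\qquad F_1=\frac{3F_0}{\omega^2-4},\qquad F_2=\frac{5F_1}{\omega^2-9}.
\]

\subsection{Bernstein and upper hybrid waves}
Let $\lambda>0$. Then $F$ is negative on $[0,1)$ and decreases from $+\infty$ to $-\infty$ on each interval $(n,n+1)$, $n\ge1$, with $F_\omega<0$. So $\alpha F=1$ has exactly one root $\omega_n(\lambda)$ in this interval, the $n$-th Bernstein frequency. It extends to a smooth complex root of $D$ for small $k_3$. At $k_3=0$ its Hessian with respect to $k$ is diagonal in the cylindrical frame. By \eqref{eq:FT} the entries are
\begin{equation}\label{eq:hess}
\partial_r^2\omega_n=-\frac{2P}{F_\omega^3},\qquad\frac{\partial_r\omega_n}r=-\frac{2F_\lambda}{F_\omega},\qquad\partial_{k_3}^2\omega_n=\frac{2(F-T)}{\lambda F_\omega},
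\end{equation}
where
\[
P=F_\lambda F_\omega^2+2\lambda\big(F_{\lambda\lambda}F_\omega^2-2F_{\lambda\omega}F_\lambda F_\omega+F_{\omega\omega}F_\lambda^2\big).
\]

Assume next that the upper hybrid frequency $\omega_h=\sqrt{1+\alpha}$ is not an integer, and put $\psi=k_3/r$. Near $(\omega_h,0,0)$ the function $D$ is smooth in $(\omega,r,\psi)$ and even in $r$ and in $\psi$. It has a simple root
\begin{equation}\label{eq:UH}
\Omega=\omega_h-c_1\psi^2+c_2r^2+Q(r^2,\psi^2)+O(|(r,\psi)|^6),
\end{equation}
where $Q$ is a real quadratic form and, by \eqref{eq:FT},
\[
c_1=\frac{\alpha}{2\omega_h^3},\qquad c_2=\frac{3\alpha}{2\omega_h(\alpha-3)}.
\]

\begin{df}\label{df}
We call $\alpha>0$ {\em non-degenerate} if
\begin{enumerate}
\item[(i)] neither $\alpha$ nor $1+\alpha$ is the square of an integer;
\item[(ii)] $Q(1,-c_2/c_1)\ne0$;
\item[(iii)] for each $n\ge1$ and $\lambda>0$ at most one of the entries \eqref{eq:hess} vanishes.
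\end{enumerate}
\end{df}

\subsection{The set of degenerate values}
\begin{prop}\label{prop:count}
Only countably many $\alpha$ are degenerate, and all sufficiently small $\alpha$ are non-degenerate.
\end{prop}
\begin{proof}
{\sl Step 1.} Implicit differentiation of \eqref{eq:FT} shows that $Q(1,-c_2/c_1)$ is a rational function of $\omega_h$. Its only term that is singular at $\omega_h=3$ is $-F_2/F_0'$. So it is not the zero function, and (ii) excludes finitely many $\alpha$.

{\sl Step 2.} At real points $F_\lambda=P=0$ is equivalent to $F_\lambda=F_{\lambda\lambda}=0$. Since $\alpha=1/F$, condition (iii) excludes countably many values provided that each of the pairs
\[
(G,G')=(F_\lambda,F_{\lambda\lambda}),\quad(F_\lambda,T-F),\quad(T-F,P)
\]
has a discrete set of common zeros in $(\C\setminus\Z)\times\C$. Suppose instead that a pair vanishes on a complex curve. We continue this curve to $\lambda=0$.

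The moments $\sum m^2\Gamma_m=\lambda$ and $\sum m^4\Gamma_m=\lambda+3\lambda^2$ give
\[
F_\lambda=3\omega^{-4}+O(\omega^{-6}),\qquad T-F=(3\lambda-1)\omega^{-4}+O(\omega^{-6})
\]
on the circles $|\omega|=N+\frac12$, locally uniformly in $\lambda\in\C$. For $\lambda=1/3$ the function $T-F$ has poles. Thus $G(\cdot,\lambda)$ never vanishes identically, and $\lambda$ is not constant on the curve.

Choose a point $(\omega_*,\lambda_*)$ of the curve with $\lambda_*\neq 1/3$, and a bounded domain $U\ni0,\lambda_*$ whose closure omits $1/3$. For large $N$ the entire function $G\sin^3\pi\omega$ has no zeros on $\{|\omega|=N+\frac12\}\times\bar U$. Its zero set in $\{|\omega|<N+\frac12\}\times U$ is therefore a finite branched covering of $U$, and every irreducible component projects onto $U$. Take a component containing a piece of our curve. By the identity theorem we obtain a Puiseux branch $\omega(\lambda)\notin\Z$, $\lambda\downarrow0$, along which $G=G'=0$.

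At $\lambda=0$ we have $F_\lambda=F_1$ and $T-F=-1/(\omega^2(\omega^2-1))$, and neither has zeros. So $\omega(\lambda)$ tends to an integer $m$, and we may assume $m\ge0$. The value $m=0$ is impossible, since there $F_\lambda\to3/4$ and $T-F\to\infty$. With $z=\omega-m$,
\[
F=\frac{my_m}z+F^{[m]},\qquad T=\frac{\omega\Gamma_m}{z^3}+T^{[m]}.
\]
The second summands are holomorphic at $(m,0)$. For $m\ge2$ their difference $F^{[m]}-T^{[m]}$ tends to $\gamma_m=1/(m^2(m^2-1))>0$.

{\sl Step 3.} Let $G=F_\lambda$, so that $my_m'/z=-F^{[m]}_\lambda$. As $y_1'(0)=-1/2$ and $y_2'(0)=1/8$, we must have $m\ge3$ and $z\simeq-my_m'/F_1(m)<0$. Then $|F_{\lambda\lambda}|\sim1/\lambda$ and $\Re(T-F)\le-\gamma_m+o(1)$. Both contradict $G'=0$.

{\sl Step 4.} Let $G=T-F$. For $m=1$ the equation $G=0$ gives $z^2\simeq\lambda$. For $m\ge2$ it reads
\[
\omega\Gamma_m-my_mz^2=(\gamma_m+o(1))z^3 .
\]
Here $|z|^2\gtrsim\lambda$ would force $|z|\lesssim\lambda^{m-1}$, which is absurd. Hence $z^3\simeq m\Gamma_m/\gamma_m$ and $|z|\sim\lambda^{m/3}$. We check that $P\ne0$ in every case.
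\begin{itemize}
\item For $m=1$ we have $F_\lambda\simeq-1/(2z)$ and $F_\omega\simeq-1/(2z^2)$. The bracket in $P$ is $O(z^{-5})$, so $P\simeq-1/(8z^5)$.
\item For $m=2$ we have $F_{\lambda\lambda}=O(1/z)$ and
\[
F_\lambda\simeq\frac1{4z},\quad F_\omega\simeq-\frac\lambda{4z^2},\quad F_{\lambda\omega}\simeq-\frac1{4z^2},\quad F_{\omega\omega}\simeq\frac\lambda{2z^3}.
\]
The bracket is $o(\lambda z^{-5})$, so $P\simeq\lambda^2/(64z^5)$.
\item For $m=3$ we have $z\simeq\sigma\lambda$ with $\sigma^3=9/2$, and $3y_3\simeq\lambda^2/16$. Thus
\[
F_\lambda\to a=\frac3{40}+\frac1{8\sigma},\quad F_\omega\to b=-\frac3{32}-\frac1{16\sigma^2},\quad P\to ab^2+\frac{(b+a/\sigma)^2}{4\sigma}.
\]
The last limit lies in $\mathbb Q(\sigma)$ and is positive for the real cube root. The other two values are its Galois conjugates and are therefore non-zero.
\item For $m\ge4$ we have $F_\lambda\to F_1(m)>0$, $F_\omega\to F_0'(m)$ and $\lambda F_{\omega\omega}\to2\gamma_m$, while $\lambda F_{\lambda\lambda}$ and $\lambda F_{\lambda\omega}$ tend to $0$. So $P\to F_1F_0'^2+4\gamma_mF_1^2>0$.
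\end{itemize}
This proves countability.

{\sl Step 5.} Let $\alpha\to0$. Conditions (i) and (ii) eventually hold. The function $(\omega_1-1)/\alpha=y_1/(1-\alpha F^{[1]})$ tends to $y_1(r^2)$ in $C^2$ near $k_\perp=0$. Since $y_1'(0)\ne0$, the first two entries of \eqref{eq:hess} are non-zero for $n=1$ and $r\le r_0$, with a fixed $r_0>0$. For all other $(n,r)$, condition (iii) follows from Proposition~\ref{prop:harm} in the limit (H3).
\end{proof}

\subsection{Existence of degenerate Bernstein waves}
\begin{prop}\label{prop:exist}
For infinitely many $\alpha$ there are $n\ge2$ and $\lambda>0$ with $\partial_r\omega_n=\partial_{k_3}^2\omega_n=0$.
\end{prop}
\begin{proof}
Fix $n\ge2$, put $m=n+1$ and let $0<\alpha<m^2-1$. Then $\omega_n\to n$ as $\lambda\to\infty$, and $\omega_n\to\max\{n,\omega_h\}$ as $\lambda\to0$. If $\omega_h>n$, then $\omega_n'(0)=c_2>0$. In all cases $\omega_n$ attains its maximum at some $\lambda>0$.

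We claim that there is only one local maximum. Put $H=\omega_n^2-1-\alpha-3\lambda$. At a critical point \eqref{eq:Fode} gives $\Theta^2F=H/\alpha$, so $\omega_n''$ has the sign of $H$. If $H=0$ there, differentiating \eqref{eq:Fode} gives $\Theta^3F=-3\lambda/\alpha\ne0$, and the point is not an extremum. So every local maximum has $H<0$ and is non-degenerate. Beyond it $\omega_n$ and $H$ decrease up to the next critical point. That point would again be a strict local maximum, which is impossible. This proves the claim.

By the implicit function theorem the maximum point depends continuously on $\alpha$. We evaluate $T-F$ there at both ends of the range of $\alpha$.

As $\alpha\to0$ we have $\omega_n-n\simeq\alpha ny_n$ uniformly in $\lambda$. At the maximum, therefore, $y_n\sim1$, $\Gamma_n\sim1$ and $T\sim\alpha^{-3}$, which exceeds $F=\alpha^{-1}$.

As $\alpha\to m^2-1$ the maximum is at least $\omega_h$, so $z=\omega_n-m\uparrow0$. The identity $1/\alpha=my_m/z+F^{[m]}$ shows that $y_m\to0$. It also gives $F^{[m]}\ge1/\alpha$, which keeps $\lambda$ bounded. Hence $\lambda\to0$. Now $T\le T^{[m]}\to1/m^2$, whereas $F\to1/(m^2-1)$.

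So $T=F$ at the maximum for some $\alpha=\alpha_n$. For a fixed $\alpha$ and all large $n$ we have $\partial_{k_3}^2\omega_n\ne0$, by Proposition~\ref{prop:harm} in the limit (H1). Thus the sequence $\alpha_n$ takes each value only finitely often.
\end{proof}

\section{Dispersive estimates}\label{sec4}
For $k_3\ne0$ the functions $K$ and $S$ are integrable in $t$. Proposition~\ref{prop:zero} and the Paley--Wiener theorem for Volterra equations give, for $t>0$,
\[
\hat\rho=S+\frac1{2\pi}\int_\R\e^{-\i\omega t}\frac fD\d\omega,\qquad f=(1-D)\tilde S .
\]
Let $t\ge1$. Since $|S|\lesssim\jb k^{-N}\jb{t\kappa}^{-N}$, the first term contributes $O(1/t)$ to $E$. We decompose the second by cut-offs $\chi(\omega,k)$, and call
\[
\Big|\int_{\R^3}\int_\R\e^{\i(k\cdot x-\omega t)}\,\frac{\chi f}D\,\frac k{|k|^2}\d\omega\d k\Big|
\]
the contribution of $\chi$. All bounds are uniform in $x$. Up to and including Section~\ref{sec:collect} we assume that $\alpha$ is non-degenerate.

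\subsection{General estimates}
\subsubsection{Elliptic zones}
Let $g$ be supported in $|\omega-n|\le3/4$ and satisfy $|\partial_\omega^jg|\le d^{-1-j}$ for $j\le2$. A dyadic decomposition in $d$ and two integrations by parts give
\begin{equation}\label{eq:nu}
\Big|\int\e^{-\i\omega t}g\d\omega\Big|\lesssim\nu(t\min\{1,\kappa\}),\qquad\nu(s)=\sum_{l\ge0}\min\{1,(2^ls)^{-2}\}.
\end{equation}
The function $\nu$ is integrable and $\nu(s)\lesssim1/s$.

We call $D$ {\em elliptic} on a subset of $\{|\omega-n|\le3/4\}$ if it satisfies there $|D|\gtrsim1+b_n/d$ in the case $n\ge1$, or $|D|\gtrsim1+b_0/d^2$ in the case $n=0$.

\begin{lem}[Elliptic estimate]\label{lem:ell}
If $D$ is elliptic on $\supp\chi$ and $|\partial_\omega^j\chi|\lesssim d^{-j}$, then $\chi$ contributes $O(\jb n^{-2}t^{-1})$.
\end{lem}
\begin{proof}
By \eqref{eq:large}, $d^j|\partial_\omega^j(1/D-1)|$ is bounded for $n=0$ and is $O(1/n+\min\{1,1/(nd)\})$ for $n\ge1$. Together with \eqref{eq:S} this gives
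\[
|\partial_\omega^j(\chi f/D)|\lesssim\jb n^{-2}\jb k^{-N}d^{-1-j}.
\]
Now apply \eqref{eq:nu} and integrate against $|k|^{-1}\d k$, first in $k_3$.
\end{proof}

\subsubsection{Oscillatory zones}
The next lemma is a version of the estimate in \cite{ABZ} for complex phases and several large parameters.

\begin{lem}[Stationary phase]\label{lem:sp}
Let $a$ be smooth and supported in a fixed ball of $\R^m$, and let $\Lambda_1,\dots,\Lambda_m,\ell\ge1$. On the $1/\ell$-neighbourhood of $\supp a$ let $\Psi$ be smooth with $\Im\Psi\ge0$, and put $V=(\Lambda_j^{-1}\partial_j\Psi)_j$. Assume that on this neighbourhood $|\det\nabla\Re V|\ge1/\ell$ and the derivatives of $V$ of orders $1,\dots,m+1$ are bounded by $\ell$. Then
\[
\Big|\int\e^{\i\Psi}a\d u\Big|\lesssim\ell^{C}\|a\|_{C^{m+1}}(\Lambda_1\cdots\Lambda_m)^{-1/2}.
\]
\end{lem}
\begin{proof}
In the variables $\Lambda_j^{1/2}u_j$ the derivatives of $\Psi$ of orders $2,\dots,m+2$ are bounded by $\ell$. In these variables we integrate by parts $m+1$ times with the operator $(1+|\nabla\Psi|^2)^{-1}(1-\i\overline{\nabla\Psi}\cdot\nabla)$, which fixes $\e^{\i\Psi}$. This bounds the integral by a constant times
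\[
\ell^C\|a\|_{C^{m+1}}\int_{\supp a}\Big(1+\sum_j\Lambda_j|\Re V_j|^2\Big)^{-(m+1)/2}\d u .
\]
The support is covered by $O(\ell^C)$ balls on which $\Re V$ is injective. On each of them we take $\Re V$ as the new variable.
\end{proof}

A {\em model} is a function $D_*(w,u)$ which is smooth, and holomorphic in $w$, near a compact set $\mathcal K\subset\R\times\R^m$. We call it {\em curved} if every zero in $\mathcal K$ is simple in $w$ and the corresponding root $w=\Phi(u)$ has $\operatorname{rank}\Re\Phi''\ge2$ there.

\begin{lem}[Block estimate]\label{lem:block}
Let $D_*$ be curved. Let $D'$ be holomorphic in $w$ and sufficiently close to $D_*$ in $C^N$ near $\mathcal K$. Assume that for almost every $u$ it has no zeros with $\Im w\ge0$. Then for $\supp g\subset\mathcal K$, $\Lambda>0$ and $\xi\in\R^m$,
\[
\Big|\iint\e^{\i(\xi\cdot u-\Lambda w)}\frac g{D'}\d w\d u\Big|\lesssim\|g\|_{C^N}\jb\Lambda^{-1}.
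\]
If moreover $\partial_{u_1}\Re\Phi\ne0$ at all zeros, the bound improves to $\jb\Lambda^{-2}$ unless $|\xi_1|\sim\Lambda$. The estimates are uniform over compact families of models.
\end{lem}
\begin{proof}
Away from the zeros of $D_*$ we integrate by parts in $w$. Near a zero we write $D'=e\cdot(w-\Phi)$, where now $\Phi$ is the root of $D'$, and absorb $1/e$ into $g$. We have $\Im\Phi<0$ almost everywhere, and there
\begin{equation}\label{eq:pole}
\int\frac{\e^{-\i\Lambda w}g}{w-\Phi}\d w=-\i\int_0^\infty\e^{-\i\tau\Phi}\hat g(\Lambda-\tau,u)\d\tau ,
\end{equation}
with $\hat g$ the Fourier transform in $w$. We apply Lemma~\ref{lem:sp} in two suitable $u$-variables. The result is $\int_0^\infty\jb\tau^{-1}\jb{\Lambda-\tau}^{-4}\d\tau\lesssim\jb\Lambda^{-1}$. For the improvement, integrate by parts twice in $u_1$ when $|\tau-\Lambda|\le\Lambda/2$. Uniformity follows from a finite covering.
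\end{proof}

\subsection{Large frequencies and cyclotron harmonics}\label{sec:harm}
We treat two situations together, always with $|\omega-n|\le3/4$.
\begin{enumerate}
\item $L$ is sufficiently large.
\item $n\ge2$ is fixed, and $(\omega,\theta,|k|)$ is close to $(n,\theta_0,0)$, where $D_0(n,\theta_0)\ne0$.
\end{enumerate}
For $n=0$ we have ellipticity by \eqref{eq:large}. For $n\ge1$ the function $A_n$ is close to a non-zero constant, $b_n$ is small, and $D=A_n-b_nR_1+o(1)$. Thus $D$ is elliptic unless $d\sim b_n$.

If $d\sim b_n$, then $\kappa\lesssim b_n\le\delta$. We are then in the limit (H1) or (H2), and $\kappa=o(r)$. In situation (2) this forces $\theta_0=\pi/2$. So $b_n\simeq\delta$, and $D=A_*-R_1(w,s)+o(1)$ in the co-ordinates \eqref{eq:ws}. The only real zero of the limit is $(1/A_*,0)$. Hence $D$ is uniformly elliptic outside any fixed neighbourhood of this point, and Lemma~\ref{lem:ell} can be summed over $n$.

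It remains to consider $|w-1/A_*|+|s|\le\eta/2$. We cover the $k_\perp$-plane, with bounded overlap, by discs $B$ of radius $r_B/(10n)$ centred at distance $r_B$ from the origin. By Lemma~\ref{lem:q}, $\delta$ is comparable to a constant $\delta_B$ on $B$. We rescale $B$ to the unit disc and divide $\omega-n$ and $k_3$ by $\delta_B$.

By Lemma~\ref{lem:q} and Proposition~\ref{prop:harm}, the rescaled root, the factor $1/e$ and the cut-offs have derivatives $O(L^C)$. By \eqref{eq:minor} the Hessian of the real part of the root has, at each point, a $2\times2$ principal minor $\gtrsim n^{-2}$ in the cylindrical frame. By \eqref{eq:S} and \eqref{eq:y}, $\delta_Bf$ and its rescaled derivatives are $O(L^{-N})$. After splitting into $O(L^C)$ pieces we may apply \eqref{eq:pole} and Lemma~\ref{lem:sp} with $\Lambda=\delta_Bt$. The contribution of $B$ is at most a constant times
\[
r_B^{-1}|B|\,\delta_B\,L^{C-N}(\delta_Bt)^{-1}.
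\]
The factor $\delta_B$, which may be extremely small, cancels. Summation over $B$ and $n$ gives
\[
t^{-1}\sum_n\int r^{-1}(n+\jb r)^{C-N}\d k_\perp\lesssim t^{-1}.
\]

\subsection{Bounded non-zero frequencies}\label{sec:mid}
Consider a small neighbourhood of a point $(\omega_0,k_0)$ with $k_0\ne0$.

Suppose that $d>0$ at this point. Then $D$ is itself a curved model. Indeed, its real zeros have $k_3=0$, so they are Bernstein frequencies and condition (iii) applies. Lemma~\ref{lem:block} gives $O(1/t)$.

Suppose that $d=0$, so that $\omega_0=n$ and $\kappa=0$. For $n\ge1$ we have $|D|\sim1/d$ nearby. For $n=0$ we have
\[
D=A_0+\alpha\Gamma_0|k|^{-2}(1-\omega R_1),\qquad A_0(0,k_0)=1+\alpha(1-\Gamma_0)/\lambda>0 .
\]
The function $1-\omega R_1(\omega,k_3)$ is homogeneous of degree $0$. Its range is compact, and its only real values are $0$ and $1$. In both cases $D$ is elliptic and Lemma~\ref{lem:ell} applies.

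\subsection{Small frequencies}\label{sec:low}
Let $(\omega,\theta,|k|)$ lie in a sufficiently small neighbourhood of $(\omega_0,\theta_0,0)$. We decompose into dyadic shells $|k|\sim\epsilon$.

Some zones will be cut further into {\em planar blocks}. On these we freeze the azimuth of $k$ and the sign of $k_3$, and rescale $(r,\kappa)$ linearly to a variable $u\in\R^2$. Suppose that on such a block $d\sim a$, the variables $\omega$ and $\kappa$ range over intervals of length $O(a)$, and $(r,\kappa)$ covers an area $\mathcal A$. Then $a\tilde S$ has bounded rescaled derivatives by \eqref{eq:S}. If $D/\varrho$ is close to a curved model for some constant $0<\varrho\le1$, Lemma~\ref{lem:block} bounds the contribution by
\begin{equation}\label{eq:planar}
C\,\frac{\mathcal A\,\sup\sin\theta}{\varrho\,\jb{at}} .
\end{equation}
The roots of the models will be homogeneous of degree $0$ in $u$. For such a function $\det\Phi''=-|\nabla\Phi|^2/|u|^2$, so it suffices to see that $\nabla\Phi\ne0$.

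\subsubsection{Cold plasma waves}
Let $\omega_0\notin\Z$ and $(\omega_0,\theta_0)\ne(\omega_h,\pi/2)$. With $k=\epsilon u$, $u\in\R^3$, the model is $D_0$, and $\partial_\omega D_0>0$. There are no zeros near the point if $\theta_0=\pi/2$. At a zero with $0<\theta<\pi/2$ we have $\partial_\theta D_0\ne0$, so the Hessian of the root in $(r,\kappa)$ is invertible. At $\theta=0$ the root is
\[
\sqrt\alpha+\frac{\sqrt\alpha}{2(\alpha-1)}\theta^2+O(\theta^4),
\]
and its Hessian in $k_\perp$ is invertible. So the model is curved, and the shell contributes $O(\epsilon^2/t)$.

\subsubsection{The frequency $\omega_0=0$}
Here $A_0\sim1$ and $|b_0B_0|\sim\cos^2\theta/d^2$. Hence $D$ is elliptic unless $d\sim\cos\theta$, which requires $\theta_0=\pi/2$. We cut this zone into dyadic blocks $\cos\theta\sim a$ and put
\[
(\omega,r,\kappa)=(aw,\epsilon u_1,\epsilon au_2),\qquad|w|,u_1,u_2\sim1 .
\]
The model is $1+\alpha-\alpha u_2^2/(u_1w)^2$, whose roots are non-zero multiples of $u_2/u_1$. By \eqref{eq:planar} each block contributes $O(\epsilon^2a\jb{at}^{-1})$.

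For fixed $x$ and fixed azimuth, the parameter $\xi_1$ in Lemma~\ref{lem:block} does not depend on $a$. So all but $O(1)$ of the blocks satisfy the better bound $O(\epsilon^2a\jb{at}^{-2})$. The sum over $a$ is $O(\epsilon^2/t)$.

\subsubsection{The frequency $\omega_0=1$}
If $\theta_0\ne0$, then $b_1\sim1$ and $D$ is elliptic. If $\theta_0=0$, then $A_1$ is close to $1-\alpha\ne0$, and $D$ is elliptic unless $d\sim b_1\sim\theta^2$. We use dyadic blocks $\theta\sim\vartheta$, where necessarily $\vartheta^2\gtrsim\epsilon$, and put
\[
(\omega,r,\kappa)=(1+\vartheta^2w,\epsilon\vartheta u_1,\epsilon u_2),\qquad\beta=\epsilon/\vartheta^2 .
\]
Then $u_1,u_2\sim1$ and $|w|+\beta\sim1$. The models form the compact family
\[
1-\alpha-\frac{\alpha u_1^2}{2u_2^2}R_1(w,\beta u_2),\qquad0\le\beta\lesssim1 .
\]
For $\beta>0$ there are no real zeros. For $\beta=0$ the root is a non-zero multiple of $u_1^2/u_2^2$. By \eqref{eq:planar} each of the $O(\log(1/\epsilon))$ blocks contributes $O(\epsilon^2/t)$.

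\subsubsection{Crossing of a cyclotron harmonic}
Let $\omega_0=n\ge2$. In view of Section~\ref{sec:harm} we may assume $D_0(n,\theta_0)=0$. By (i) we then have $0<\theta_0<\pi/2$. Hence $d\gtrsim\epsilon$ and $b_nB_n=O(\epsilon^2/d)=O(d)$. The derivatives $p=\partial_\omega D_0$ and $p'=\partial_\theta D_0$ at $(n,\theta_0)$ are non-zero.

Where $|\theta-\theta_0|\ge Cd$, with $C$ large, we have $|D|\gtrsim\epsilon+|\theta-\theta_0|$ and $|\partial_\omega^jD|\lesssim|D|d^{-j}$. We apply \eqref{eq:nu} with the extra factor $(\epsilon+|\theta-\theta_0|)^{-1}$ and use $\nu(s)\lesssim1/s$. This part of the shell contributes $O(\epsilon\log(1/\epsilon)/t)$.

The rest is cut into dyadic blocks $d\sim a\gtrsim\epsilon$. We put $\beta=\epsilon/a$ and
\[
\omega=n+aw,\qquad(r,\kappa)=\epsilon u_1(\sin\theta_0,\cos\theta_0)+\epsilon au_2(\cos\theta_0,-\sin\theta_0).
\]
Then $u_1\sim1$, $|u_2|\lesssim1$ and $|w|+\beta\sim1$. The function $D/a$ is close to
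\[
pw+p'u_2/u_1-c\beta^2u_1^2R_1(w,\beta u_1\cos\theta_0),
\]
where $c=\frac\alpha4\sin^4\theta_0$ for $n=2$ and $c=0$ for $n\ge3$. If $c\beta>0$, there are no real zeros. Otherwise the root is $-p'u_2/(pu_1)$. So \eqref{eq:planar} applies with $\varrho=a$ and gives $O(\epsilon^2/(at))$. The sum over $a$ is $O(\epsilon/t)$.

\subsubsection{The upper hybrid point}
Let $(\omega_0,\theta_0)=(\omega_h,\pi/2)$. We factor out the root \eqref{eq:UH} and use \eqref{eq:pole}. It then suffices to prove
\begin{equation}\label{eq:UHest}
\Big|\int\e^{\i(k\cdot x-\tau\Omega)}a(k)\d k\Big|\lesssim\tau^{-1},\qquad\tau\ge1,
\end{equation}
for amplitudes with $|\nabla^ja|\lesssim|k|^{-1-j}$ that are supported where $r$ and $\psi$ are small. Recall that $\Im\Omega\le0$.

First let $|\psi|\sim\vartheta\ge C\epsilon$ with $C$ large, and put $(r,\kappa)=(\epsilon u_1,\epsilon\vartheta u_2)$. Then $(\Omega-\omega_h)/\vartheta^2$ is close to $-c_1u_2^2/u_1^2$. Lemma~\ref{lem:sp} gives $O(\epsilon^2/(\tau\vartheta))$, and the sum over dyadic $\vartheta$ is $O(\epsilon/\tau)$.

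In the remaining region put $k_\perp=\epsilon u$ and $k_3=\epsilon^2s$, where $|u|\sim1$ and $|s|\lesssim1$. Amplitude and Jacobian together give a factor $\epsilon^3$. With
\[
y=-\frac{x_3}{2c_1\tau},\qquad\sigma=\frac s{|u|}-y|u|,\qquad\beta=c_2+c_1y^2,
\]
the phase is $-\tau\omega_h+\epsilon x_\perp\cdot u-\tau\epsilon^2\Phi$, where
\[
\Phi=-c_1\sigma^2+\beta|u|^2+\epsilon^2Q\big(|u|^2,(\sigma+y|u|)^2\big)+O(\epsilon^4).
\]
Fix a small $\sigma_0>0$. Where $|\sigma|\ge\sigma_0$, one integration by parts in $s$ gives $O(\epsilon/\tau)$.

Where $|\sigma|\le2\sigma_0$, the number $y$ is bounded and we use $(\sigma,u)$ as variables. Write $\Phi=-c_1\sigma^2+\gamma\Phi_1$ with $\gamma=|\beta|+\epsilon^2$. Then $\Phi_1$ has bounded derivatives, and
\[
\Phi_1|_{\sigma=0}=p_1|u|^2+p_2|u|^4+O(\epsilon^2),\qquad p_1=\beta/\gamma,\quad p_2=\epsilon^2Q(1,y^2)/\gamma .
\]
If $\beta$ is small, then $y^2$ is close to $-c_2/c_1$. Condition (ii) therefore ensures $|p_1|+|p_2|\sim1$ in all cases. The Hessian of $p_1|u|^2+p_2|u|^4$ has the eigenvalues $2p_1+4p_2|u|^2$ and $2p_1+12p_2|u|^2$. At least one of them is bounded away from zero, and both are unless $|\beta|\sim\epsilon^2$. Put $j=1$ if $|\beta|\sim\epsilon^2$, and $j=2$ otherwise.

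After a finite partition we apply Lemma~\ref{lem:sp} with the parameter $\tau\epsilon^2$ for $\sigma$, and $\tau\epsilon^2\gamma\ge\tau\epsilon^4$ for $j$ suitable $u$-variables. Variables whose parameter is less than $1$ are left out. The determinant condition holds because $\partial_\sigma\nabla_u\Phi=O(\epsilon^2)$. We obtain the bound
\[
C\epsilon^2\tau^{-1/2}\min\{1,(\tau\epsilon^4)^{-j/2}\}.
\]
Since $\beta$ does not depend on $\epsilon$, only $O(1)$ shells have $j=1$, and each of them gives $O(1/\tau)$. The bounds with $j=2$ sum to $O(1/\tau)$. This proves \eqref{eq:UHest}.

\subsection{Collecting the estimates}\label{sec:collect}
Table~\ref{tab} lists the bounds for the non-elliptic zones of Section~\ref{sec:low}.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|}
\hline
zone & contribution of the shell $|k|\sim\epsilon$\\\hline
cold plasma waves & $\epsilon^2t^{-1}$\\
$\omega_0=0$ & $\epsilon^2t^{-1}$\\
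$\omega_0=1$ & $\epsilon^2\log(1/\epsilon)\,t^{-1}$\\
crossing of a harmonic & $\epsilon\log(1/\epsilon)\,t^{-1}$\\
upper hybrid point & $t^{-1}$ for all shells together\\\hline
\end{tabular}
\medskip
\caption{Contributions of small frequencies.}\label{tab}
\end{table}

\begin{thm}[Decay rate]\label{thm:main}
Let $\alpha$ be non-degenerate. This holds for all but countably many $\alpha>0$ and for all sufficiently small $\alpha$. Then for every $j\ge0$ and every Schwartz function $h_0$ the solution of \eqref{eq:VP} satisfies
\[
\|\nabla^jE(t)\|_{L^\infty}+\|\nabla^j\rho(t)\|_{L^\infty}\le C(1+t)^{-1},\qquad t\ge0 .
\]
The constant depends on $\alpha$, $j$ and finitely many Schwartz seminorms of $h_0$.
\end{thm}
\begin{proof}
The statement about $\alpha$ is Proposition~\ref{prop:count}. Spatial derivatives commute with \eqref{eq:VP} and $\rho=\nabla\cdot E$, so it is enough to estimate $E$. The range $t\le1$ is covered by $|\hat\rho|\lesssim\jb k^{-N}$.

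For $t\ge1$, Section~\ref{sec:harm} covers $|\omega|+|k|\ge R$ with $R$ large. In the variables $(\omega,|k|,\theta)$ the remaining set has compact closure. By Sections~\ref{sec:harm}--\ref{sec:low} each of its points has a neighbourhood contributing $O(1/t)$. A finite partition of unity completes the proof.

The sums over blocks may be interchanged with the $k$-integral. Indeed, \eqref{eq:nu} and \eqref{eq:pole}, with $|\e^{-\i\tau\Phi}|\le1$, bound the $\omega$-integrals by functions whose sum is integrable against $|k|^{-1}\d k$.
\end{proof}

\subsection{Optimality}
Averaging $S$ over one period at $k_3=0$ gives
\[
G_0(k_\perp):=g_0\big((k_\perp,0),0\big)=\iint\e^{-\i k_\perp\cdot(x+v\times e_3)_\perp}J_0(r|v_\perp|)\,h_0\d x\d v .
\]
This function is non-trivial for an open dense set of data, also among neutral data.

\begin{thm}[Lower bounds]\label{thm:lower}
\begin{enumerate}
\item For every $\alpha>0$, if $G_0\not\equiv0$, then
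\[
\limsup_{t\to\infty}t\,\|E(t)\|_{L^\infty}>0 .
\]
\item For each of the infinitely many $\alpha$ in Proposition~\ref{prop:exist} there are neutral Schwartz data with
\[
\limsup_{t\to\infty}t^{3/4}\|E(t)\|_{L^\infty}>0 .
\]
\end{enumerate}
\end{thm}
\begin{proof}
We argue by contradiction. In both parts $E$ is then bounded in time. The Laplace transforms below thus exist for $\Im\omega>0$, and by analytic continuation they are given there by the formula $\tilde\rho=\tilde S/D$.

(1) Let $\chi\in C_c^\infty(\R^3)$ be supported near a point $(k_\perp^0,0)$ with $k_\perp^0\ne0$ and $G_0(k^0_\perp)\ne0$. For $\sigma>0$ and $w$ near $\i$ put
\[
\mathcal J_\sigma(w)=\int\chi(k_\perp,k_3/\sigma)\,\frac{\lambda}{|k|^2}\,\tilde\rho(\sigma w,k)\d k .
\]
We have $\lambda|k|^{-2}\hat\rho=\i k_\perp\cdot\hat E_\perp$. The inverse Fourier transform of $k_\perp\chi(k_\perp,k_3/\sigma)$ has an $L^1$ norm independent of $\sigma$. If $\|E(t)\|_{L^\infty}=o(1/t)$, it follows that
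\[
|\mathcal J_\sigma'(\i)|\lesssim\sigma\int_0^\infty t\,\e^{-\sigma t}\|E(t)\|_{L^\infty}\d t\to0,\qquad\sigma\to0 .
\]
On the other hand, substitute $k_3=\sigma\xi$. The terms $m\ne0$ of $\sigma\tilde S$ are $O(\sigma)$. Hence, uniformly for $w$ near $\i$,
\[
\mathcal J_\sigma(w)\to\iint\chi(k_\perp,\xi)\,\frac{\int_0^\infty\e^{\i ws}g_0((k_\perp,0),\xi s)\d s}{1+\alpha\lambda^{-1}(1-\Gamma_0wR_1(w,\xi))}\d k_\perp\d\xi .
\]
At $\xi=0$ the fraction equals $\i w^{-1}G_0/(1+\alpha(1-\Gamma_0)/\lambda)$, which has non-zero $w$-derivative. Taking $\chi\ge0$ with sufficiently small support gives a contradiction.

(2) Let $(\omega_*,r_*)$ be the point given by Proposition~\ref{prop:exist}. Take $h_0=\varphi(x)\mu(v)$, where $\hat\varphi\in C_c^\infty(\R^3\setminus\{0\})$ is even, non-negative and equal to $1$ near the circle $r=r_*$, $k_3=0$. Then $\tilde S=\i\hat\varphi M$. At $\omega=\omega_*+\i\sigma$, Proposition~\ref{prop:zero} gives
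\[
\Re\tilde\rho\ge\hat\varphi\,\sigma|M/D|^2\ge0\qquad\text{for all }k .
\]
At $(\omega_*,r_*,0)$ we have $D=\partial_rD=\partial_{k_3}^2D=0$, and $M\ne0$ by \eqref{eq:D}. As $D$ is smooth and even in $k_3$, it follows that $|D|\lesssim\sigma$ for $|r-r_*|\le\sigma^{1/2}$ and $|k_3|\le\sigma^{1/4}$. This set has measure $\sim\sigma^{3/4}$. Therefore
\[
\int_0^\infty\e^{-\sigma t}|\rho(t,0)|\d t\gtrsim\Re\int\tilde\rho(\omega_*+\i\sigma,k)\d k\gtrsim\sigma^{-1/4}
\]
for small $\sigma$, which rules out $\rho(t,0)=o(t^{-3/4})$. Finally, $\hat\rho$ has fixed compact support, so $\|\rho(t)\|_{L^\infty}\lesssim\|E(t)\|_{L^\infty}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily, \emph{A stationary phase type estimate}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1511.01439.
\bibitem{Bed} J. Bedrossian, \emph{A brief introduction to the mathematics of Landau damping}, arXiv:2211.13707.
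\bibitem{BMM} J. Bedrossian, N. Masmoudi and C. Mouhot, \emph{Linearized wave-damping structure of Vlasov--Poisson in $\R^3$}, SIAM J. Math. Anal. \textbf{54} (2022); arXiv:2007.08580.
\bibitem{BW} J. Bedrossian and F. Wang, \emph{The linearized Vlasov and Vlasov--Fokker--Planck equations in a uniform magnetic field}, J. Stat. Phys. \textbf{178} (2020); arXiv:1805.10756.
\bibitem{Ber} I. B. Bernstein, \emph{Waves in a plasma in a magnetic field}, Phys. Rev. \textbf{109} (1958), 10--21.
\bibitem{CDRW} F. Charles, B. Despr\'es, A. Rege and R. Weder, \emph{The magnetized Vlasov--Amp\`ere system and the Bernstein--Landau paradox}, J. Stat. Phys. \textbf{183} (2021), article 23.
\bibitem{GS} R. Glassey and J. Schaeffer, \emph{On time decay rates in Landau damping}, Comm. Partial Differential Equations \textbf{20} (1995), 647--676.
\bibitem{HNR} D. Han-Kwan, T. T. Nguyen and F. Rousset, \emph{On the linearized Vlasov--Poisson system on the whole space around stable homogeneous equilibria}, Comm. Math. Phys. \textbf{387} (2021).
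\bibitem{Stu} P. A. Sturrock, \emph{Dipole resonances in a homogeneous plasma in a magnetic field}, Phys. Fluids \textbf{8} (1965).
\bibitem{TC} J. A. Tataronis and F. W. Crawford, \emph{Alouette plasma resonance phenomena}, SU-IPR Report 234, Stanford University, 1968.
\bibitem{Wir} J. Wirth, \emph{Thermo-elasticity for anisotropic media in higher dimensions}, arXiv:1109.3853.
\end{thebibliography}
\end{document}
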